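\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{corollary}[Definition]{Corollary}
\newtheorem{lemma}[Definition]{Lemma}
\newtheorem{proposition}[Definition]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aut}[1]{\mathop{\mathrm{Aut}}(#1)}
\newcommand{\out}[1]{\mathop{\mathrm{Out}}(#1)}
\newcommand{\sym}[1]{\mathop{\mathrm{Sym}}(#1)}
\newcommand{\alt}[1]{\mathop{\mathrm{Alt}}(#1)}
\newcommand{\xnz}{X_n^{\Z}}
\newcommand{\xnn}{X_n^{\N}}
\newcommand{\CCnr}{\mathfrak{C}_{n,r}}
\newcommand{\Gnr}{G_{n,r}}
\newcommand{\blank}{\square}
\newcommand{\rd}{\mathsf{o}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
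\newcommand{\lt}[1]{\overleftarrow{#1}}

\begin{document}

\title{Time reversal for automorphisms of the two-sided shift and the Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton is \emph{time-symmetric} if an involutive cellular automaton conjugates it to its inverse. Gajardo, Kari and Moreira showed that this property is undecidable in dimension at least two, and asked what happens in dimension one.

We prove that time-symmetry is undecidable in dimension one. This holds over every fixed alphabet with at least two letters, on every infinite irreducible shift of finite type, and for automata drawn from a single finitely generated group. Moreover, no algorithm separates the time-symmetric automata from those which are not conjugate to their inverse by any homeomorphism at all.

We then pass to the Higman--Thompson groups $\Gnr$. In each of $\aut{\Gnr}$ and $\out{\Gnr}$ we show that it is undecidable whether an element is a product of two involutions, and undecidable whether it is conjugate to its inverse.
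\end{abstract}

\section{Introduction}

The article \cite{GKM} of Gajardo, Kari and Moreira introduces time-symmetry into the theory of cellular automata. A reversible cellular automaton $F$ is \emph{time-symmetric} if there is a cellular automaton $H$ with $H^2=\id$ and $HFH=F^{-1}$. In dimension one, this says that $F$ is a product of two involutions in the group $\aut{\xnz,\sigma_n}$ of automorphisms of the full shift. It is shown in \cite{GKM} that time-symmetry is undecidable in dimension two and higher, even among reversible automata. The one-dimensional case is posed there as an open question and, to our knowledge, has remained open. The dimension can matter for questions of this kind: reversibility itself is decidable in dimension one \cite{AmorosoPatt} and undecidable in dimension two \cite{Kari}.

Our first aim is to answer this question. Our second is to answer the corresponding question for automorphisms and outer automorphisms of the Higman--Thompson groups. Throughout, an \emph{involution} is an element whose square is the identity.

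The main result is as follows.

\begin{Theorem}\label{thm:intro1}
Let $X$ be an infinite irreducible shift of finite type, for instance $\xnz$ with $n\ge2$. There is a finitely generated subgroup of $\aut{X,\sigma}$, and an algorithm which assigns to each Turing machine $M$ an element $F$ of this subgroup, written as a word in the generators, such that:
\begin{enumerate}[label=\alph*.]
\item $F$ is a product of three involutions of $\aut{X,\sigma}$;
\item if $M$ halts on the blank tape, then $F$ is a product of two involutions of $\aut{X,\sigma}$;
\item if $M$ does not halt on the blank tape, then no homeomorphism of $X$ conjugates $F$ to $F^{-1}$.
\end{enumerate}
\end{Theorem}

The homeomorphisms in the last part need not have finite order, nor commute with the shift. Thus every notion of reversibility in time which lies between time-symmetry and topological conjugacy to the inverse is undecidable. For the original notion we obtain the exact complexity in all dimensions.

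\begin{corollary}\label{cor:intro}
Fix $n\ge2$ and $d\ge1$. The set of time-symmetric cellular automata on $X_n^{\Z^d}$ is $\Sigma^0_1$-complete. In particular it is undecidable, and there is no computable function of the radius of a time-symmetric automaton which bounds the least radius of an involution reversing it.
\end{corollary}

The closest earlier results in dimension one concern periodicity and conjugacy. Kari and Ollinger \cite{KariOllinger} proved that it is undecidable whether a reversible automaton has finite order. Jalonen and Kari \cite{JalonenKari} proved that conjugacy of cellular automata is undecidable. Salo \cite{Salo} proved this for reversible automata, for conjugacy by arbitrary homeomorphisms as well as by automata, and within finitely generated subgroups. These results do not settle time-symmetry, where the two automata being compared are each other's inverse. Here an obstruction must detect the direction of time, which entropy and the numbers of periodic points do not.

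We prove Theorem~\ref{thm:intro1} by perturbing an automaton which is visibly time-symmetric. This automaton runs a reversible machine, turning round in time whenever the machine is stuck. It also rotates a register in each cell, with period $1$, $2$ or $3$. The perturbation acts only when the machine is at the start of a chosen computation, and it changes the period of one register according to the cycle $1\mapsto2\mapsto3\mapsto1$. If the computation is finite, the perturbation is confined to periodic orbits which can be recognised locally, and these can be reflected by a block code. If it is infinite, there is an orbit running from a fixed point to an orbit of period two, but none running the other way.

Several ingredients are borrowed. The machine is made reversible by keeping its history, following Bennett \cite{Bennett}. Turning a machine round by means of a direction bit, and keeping heads apart by means of arrows, are devices used in \cite{KariOllinger}. Perturbing a reversible machine on a locally recognisable set of tapes is in the spirit of \cite{Salo}. Finite generation uses the commutator trick of Barrington \cite{Barrington}, and the passage to a fixed shift uses markers as in \cite{Hedlund,BLR}.

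Lastly, marker automorphisms can be lifted to automorphisms of the groups $\Gnr$, as was shown by Olukoya \cite{Olukoya}. Using such a lift we obtain the following.

\begin{Theorem}\label{thm:intro2}
Let $n>r\ge1$ and let $\mathcal{A}$ be $\aut{\Gnr}$ or $\out{\Gnr}$. There is a finitely generated subgroup of $\mathcal A$, and an algorithm which assigns to each Turing machine $M$ a word in its generators, with the following property. If $M$ halts on the blank tape, the word represents a product of two involutions of $\mathcal A$. Otherwise it represents an element which is not conjugate in $\mathcal A$ to its inverse.
\end{Theorem}

The case of $\out{\Gnr}$ needs a further argument, as this group does not come with an action on the underlying Cantor space. We use instead its action on the spaces of orbits near eventually periodic points.

Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:machine} we construct the automata, and in Section~\ref{sec:reversing} we decide when they can be reversed. Section~\ref{sec:markers} carries them to shifts of finite type and to the Higman--Thompson groups, and contains the proofs of the results above.

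\section{Preliminaries}\label{sec:prelim}

Maps are written to the right of their arguments and composed from left to right. We take $\N=\{0,1,2,\ldots\}$.

\subsection{Words and Cantor space}

Write $X_n=\{0,1,\ldots,n-1\}$. For a finite set $A$, write $A^{\ast}$ for the set of finite words over $A$, and $|w|$ for the length of a word $w$. A non-empty word is \emph{prime} if it is not a proper power. Spaces of sequences carry the product topology. Thus a sequence of points converges precisely when each coordinate is eventually constant.

The shift map is denoted by $\sigma$. For a subshift $X$, the group $\aut{X,\sigma}$ consists of the homeomorphisms of $X$ which commute with $\sigma$. These are exactly the bijections given by a local rule \cite{Hedlund}. Every infinite irreducible shift of finite type is conjugate to the shift of bi-infinite edge paths in a finite strongly connected graph which is not a single cycle \cite{LindMarcus}.

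We shall tell the future from the past by means of the following property.

\begin{Definition}\label{def:P}
A homeomorphism $f$ of a compact metrisable space has \emph{property~(P)} if, for every point $y$ such that both $(yf^{t})_{t\in\N}$ and $(yf^{-2t})_{t\in\N}$ converge, the sequence $(yf^{-t})_{t\in\N}$ converges.
\end{Definition}

Property (P) is invariant under topological conjugacy, and is inherited by the restriction to a closed invariant set.

\subsection{The Higman--Thompson groups}

Let $n>r\ge1$. The Cantor space $\CCnr$ consists of the sequences $\dot a x_0x_1\ldots$, where the \emph{root} $\dot a$ is one of $r$ symbols $\dot0,\dot1,\ldots$ and $x_0x_1\ldots\in\xnn$. A \emph{prefix replacement} is a map $uy\mapsto u'y$ ($y\in\xnn$), where $u$ and $u'$ are finite words beginning with a root. The group $\Gnr$ consists of the homeomorphisms of $\CCnr$ which agree with a prefix replacement near each point. The following consequence of Rubin's theorem is proved in \cite{BCMNO}.

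\begin{Theorem}\label{thm:rubin}
The action by conjugation identifies the normaliser of $\Gnr$ in the homeomorphism group of $\CCnr$ with $\aut{\Gnr}$.
\end{Theorem}

\subsection{Tag systems}

A \emph{tag system} consists of a finite alphabet $\Gamma$, a subset $\Gamma_0\subseteq\Gamma$, and a word $w_a\in\Gamma^{\ast}$ for each $a\in\Gamma_0$. A word $abu$, with $a\in\Gamma_0$, $b\in\Gamma$ and $u\in\Gamma^{\ast}$, has \emph{successor} $uw_a$. All other words are \emph{terminal}. The system \emph{halts on} $e\in\Gamma^{\ast}$ if the sequence of successors of $e$ reaches a terminal word. The simulation of Cocke and Minsky \cite{CockeMinsky}, applied to a universal Turing machine, gives the following.

\begin{Theorem}\label{thm:tag}
There are a tag system and an algorithm which assigns to each Turing machine $M$ a word $e$, such that the system halts on $e$ if and only if $M$ halts on the blank tape.
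\end{Theorem}

We fix such a tag system for the rest of the article.

\section{A reversible machine}\label{sec:machine}

\subsection{Zones and local permutations}

Let $\overline{\Gamma}=\{\bar a\mid a\in\Gamma\}$ be a copy of $\Gamma$, and set
\[
\Delta=\Gamma\sqcup\overline{\Gamma}\sqcup\{\blank,\$\},\qquad
Q=\{\rd\}\sqcup\{\rt{a},\lt{a}\mid a\in\Gamma_0\}.
\]
We call $\blank$ the \emph{blank} and the elements of $Q$ \emph{states}. Let $\Lambda$ be the disjoint union of three sets: a copy of $\Delta$ whose elements are called \emph{left letters}; the set $Q\times\{+,-\}$ of \emph{heads}; and a copy of $\Delta$ whose elements are called \emph{right letters}. Finally set
\[
\Omega=\{1,2,\ldots,6\},\qquad \Sigma=\Lambda\times\Omega .
\]

A \emph{string} is a map from a non-empty interval of $\Z$, finite or infinite, to $\Sigma$. The points of the interval are its \emph{cells}. The $\Lambda$-component of a string is its \emph{control}, and the $\Omega$-component at a cell is the \emph{register} of that cell.

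A string has a \emph{cut} between the cells $i$ and $i+1$ if there is a head or a right letter at $i$, and a head or a left letter at $i+1$. A string with no cuts is a \emph{zone}. Thus the control of a zone consists of left letters, then at most one head, then right letters. The cuts of any string divide it into zones.

\begin{Definition}\label{def:local}
A \emph{local permutation} is a permutation $f$ of the set of zones, commuting with translations of $\Z$, such that:
\begin{enumerate}[label=(\roman*)]
\item $zf$ has the same cells as $z$; if $z$ has a head then so has $zf$; and if $z$ has no head then $zf$ has the same control as $z$;
\item there is a $D\in\N$ such that the letters of $zf$ and $zf^{-1}$ at a cell $i$ depend only on the restriction of $z$ to $[i-D,i+D]$.
\end{enumerate}
The local permutations form a group, which we denote by $\mathcal L$.
\end{Definition}

If a zone has a head, then its first letter (if any) is a head or a left letter, and its last letter (if any) is a head or a right letter. So applying $f\in\mathcal L$ to every zone of a string neither creates nor destroys cuts. In this way $\mathcal L$ acts on strings, and (ii) holds for this action also. In particular $\mathcal{L}$ acts by homeomorphisms on the space of strings with a given set of cells.

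\subsection{The rules}

A \emph{tape} is the control of a zone with a head, with the sign of the head forgotten. We write the corresponding controls as $(c,+)$ and $(c,-)$, where $c$ is the tape. We write the head in square brackets, and do not otherwise distinguish left letters from right letters.

Consider the following rules, in which $a\in\Gamma_0$ and $b,d\in\Gamma$:
\begin{align}
[\rd]\,a\,b&\ \longrightarrow\ \bar a\,\bar b\,[\rt a], \tag{R1}\\
[\rt a]\,d&\ \longrightarrow\ d\,[\rt a], \tag{R2}\\
[\rt a]\,\blank^{|w_a|+1}&\ \longrightarrow\ w_a\,[\lt a]\,\blank, \tag{R3}\\
d\,[\lt a]&\ \longrightarrow\ [\lt a]\,d, \tag{R4}\\
\bar a\,\bar b\,[\lt a]&\ \longrightarrow\ \bar a\,\bar b\,[\rd]. \tag{R5}
\end{align}
The head occupies a cell of its own, so the two sides of each rule have the same length. If a tape $c$ contains the left side of a rule, let $cS$ be the tape obtained on replacing it by the right side. Otherwise $cS$ is undefined.

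\begin{lemma}\label{lem:S}
The partial map $S$ is well defined and injective, and has no fixed points. No tape containing $\$[\rd]$ lies in its image.
\end{lemma}
\begin{proof}
A tape contains at most one left side. Indeed, for the state $\rd$ the rule is determined by the two letters following the head. For $\rt a$ it is determined by the following letter, which lies in $\Gamma$ in (R2) and is blank in (R3). For $\lt a$ it is determined by the preceding letter, which lies in $\Gamma$ in (R4) and in $\overline\Gamma$ in (R5).

A tape also contains at most one right side. For $\rd$ the rule is (R5), and is determined by the two preceding letters; these lie in $\overline\Gamma$, which gives the last assertion. For $\rt a$ it is determined by the preceding letter, which lies in $\overline\Gamma$ in (R1) and in $\Gamma$ in (R2). For $\lt a$ it is determined by the following letter, which is blank in (R3) and lies in $\Gamma$ in (R4). Hence $c$ can be recovered from $cS$.

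Lastly, every rule changes the state or moves the head.
\end{proof}

Let $e\in\Gamma^{\ast}$. Call a tape \emph{$e$-initial} if it contains $\$[\rd]e\blank$.

\begin{lemma}\label{lem:run}
\begin{enumerate}[label=\alph*.]
\item If the tag system halts on $e$, then there is a $T\in\N$ such that $cS^{T}$ is undefined for every $e$-initial tape $c$.
\item If it does not halt on $e$, and $c$ is a tape ending in $\$[\rd]e\blank\blank\blank\ldots$, then $cS^t$ is defined for all $t\in\N$, and the position of its head tends to $+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a tape containing $[\rd]u\blank$, where $u\in\Gamma^{\ast}$. If $u$ is terminal, no rule applies.

Suppose $u=abu'$ with $a\in\Gamma_0$. One application of (R1) and $|u'|$ applications of (R2) turn $[\rd]u\blank$ into $\bar a\bar bu'[\rt a]\blank$. If the blank shown is not followed by $|w_a|$ further blanks, then no rule applies. If it is, then (R3), followed by $|u'w_a|$ applications of (R4) and one of (R5), gives $\bar a\bar b[\rd]u'w_a\blank$.

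Thus, in a number of steps depending only on $u$, the machine either stops or replaces $u$ by its successor. In the second case the head ends two cells to the right of where it began, and it is never to the left of its starting cell in between. Both parts follow by induction.
\end{proof}

\subsection{The automata}

We define four kinds of local permutation.
\begin{itemize}
\item The map $\alpha$ changes the sign of the head, and fixes zones with no head.
\item The map $\beta$ exchanges the controls $(c,+)$ and $(cS,-)$ whenever $cS$ is defined, and fixes all other controls. It changes no registers.
\item For $\pi\in\sym{\Omega}$, the map $\pi^{\ast}$ applies $\pi$ to every register.
\item Let $U$ be a set of controls with a head, membership of which depends only on the letters within a bounded distance of the head. For $\pi\in\sym{\Omega}$, the map $\pi^{U}$ applies $\pi$ to the register in the cell of the head if the control lies in $U$. It changes nothing else.
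\end{itemize}
By Lemma~\ref{lem:S}, $\alpha$ and $\beta$ are involutions. They commute with each $\pi^{\ast}$.

\begin{Definition}
Set $\rho=(2\ 3)(4\ 5\ 6)$ and $\tau=(1\ 2\ 4)$. For $e\in\Gamma^{\ast}$ let $U_e$ be the set of controls $(c,-)$ with $c$ an $e$-initial tape, and define
\[
F_e=\tau^{U_e}\,\beta\,\alpha\,\rho^{\ast}\in\mathcal L .
\]
\end{Definition}

The register values $1$, $2$ and $4$ have periods $1$, $2$ and $3$ under $\rho$, and $\tau$ permutes these values cyclically.

On controls $F_e$ acts as $\beta\alpha$. This map sends $(c,+)$ to $(cS,+)$ if $cS$ is defined, and to $(c,-)$ otherwise. It sends $(c,-)$ to $(cS^{-1},-)$ if $cS^{-1}$ is defined, and to $(c,+)$ otherwise. Together with Lemma~\ref{lem:S}, this gives the following.

\begin{lemma}\label{lem:orbits}
The map $\beta\alpha$ fixes no control with a head. If $c$ is $e$-initial, the orbit of $(c,-)$ under $\beta\alpha$ consists of the controls $(cS^j,\pm)$ with $j \in \N$ and $cS^j$ defined, and $(c,-)$ is its only element in $U_e$. Moreover:
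\begin{enumerate}[label=\alph*.]
\item if $cS^{\ell}$ is defined and $cS^{\ell+1}$ is not, the orbit is a cycle of length $2\ell+2$;
\item if $cS^j$ is defined for all $j\in \N$, then for $t\ge1$ we have $(c,-)(\beta\alpha)^{t}=(cS^{t-1},+)$ and $(c,-)(\beta\alpha)^{-t}=(cS^{t},-)$. \qed
\end{enumerate}
\end{lemma}

We write $\rho=\rho_1\rho_2$ and $\tau=\tau_1\tau_2$, where
\[
\rho_1=(5\ 6),\quad \rho_2=(2\ 3)(4\ 5),\quad \tau_1=(1\ 2),\quad \tau_2=(1\ 4).
\]

\begin{lemma}\label{lem:three}
For every $e$, the map $F_e$ is a product of three involutions of $\mathcal L$.
\end{lemma}
\begin{proof}
We have $F_e=\tau_1^{U_e}\cdot(\tau_2^{U_e}\beta\rho_1^{\ast})\cdot(\alpha\rho_2^{\ast})$. The outer factors are involutions. By Lemma~\ref{lem:S}, $\beta$ fixes every zone whose control lies in $U_e$, and so commutes with $\tau_2^{U_e}$. Also $\tau_2$ commutes with $\rho_1$. The middle factor is therefore a product of three commuting involutions.
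\end{proof}

The alphabet $\Sigma$ does not depend on $e$. In fact all the maps $F_e$ lie in one finitely generated group.

\begin{proposition}\label{prop:fg}
There is a finitely generated subgroup $\mathcal T\le\mathcal L$ containing every $F_e$. A word in its generators representing $F_e$ can be computed from $e$.
\end{proposition}
\begin{proof}
Let $\nu\in\mathcal L$ be the involution which exchanges $[\rd,-]\,d$ with $d\,[\rd,+]$, for $d\in\Delta$, and at the same time exchanges the registers of the two cells involved. It fixes all other zones. Set $\mu=\nu\alpha$. Then $\mu$ turns $[\rd,-]\,d$ into $d\,[\rd,-]$. In every zone with a head, $\mu$ carries the register under the head along with the head, and its effect on the control does not depend on the registers. It follows that
\begin{equation}\label{eqn:conj}
\mu\,\pi^{U}\mu^{-1}=\pi^{U\mu^{-1}}.
\end{equation}
Since the maps $\pi^U$ do not change controls, we also have
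\begin{equation}\label{eqn:comm}
[\pi^{U},\theta^{V}]=[\pi,\theta]^{U\cap V}.
\end{equation}

Let $W$ be the set of controls containing $\$[\rd,-]$, and for $d\in\Delta$ let $V_d$ be the set of controls containing $[\rd,-]\,d$. Let $\mathcal T$ be generated by $\alpha,\beta,\nu,\rho^{\ast}$ and the maps $\pi^{W}$ and $\pi^{V_d}$ for $\pi\in\alt{\Omega}$ and $d\in\Delta$. Consider the family of sets $U$ such that $\pi^U\in\mathcal T$ for all $\pi\in\alt{\Omega}$. By \eqref{eqn:conj} it is closed under $U\mapsto U\mu^{-1}$. By \eqref{eqn:comm}, and because $\alt{\Omega}$ is perfect, it is closed under intersection. Both closure properties are effective.

Write $e\blank=d_0d_1\ldots d_m$. Reading these letters one at a time, we see that
\[
U_e=W\cap V_{d_0}\cap V_{d_1}\mu^{-1}\cap\cdots\cap V_{d_m}\mu^{-m}.
\]
As $\tau\in\alt{\Omega}$, we conclude that $\tau^{U_e}\in\mathcal T$, and the result follows.
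\end{proof}

\section{Reversing time}\label{sec:reversing}

Throughout this section we fix $e\in\Gamma^{\ast}$ and write $F=F_e$.

\subsection{Finite computations}

\begin{proposition}\label{prop:halting}
If the tag system halts on $e$, then there is an involution $H\in\mathcal L$ with $HFH=F^{-1}$. Consequently $F=H\cdot HF$ is a product of two involutions of $\mathcal L$.
\end{proposition}
\begin{proof}
Call a zone \emph{anchored} if its control is $(cS^j,\pm)$ for some $e$-initial tape $c$ and some $j\in\N$. The set of anchored zones is preserved by $\alpha$ and $\beta$, and hence by $F$. We define $H$ separately on this set and on its complement.

On zones which are not anchored, $F$ agrees with $\beta\alpha\rho^{\ast}$. Here we set $H=\alpha\rho_2^{\ast}$. This is an involution, and since $\rho_2\rho\rho_2=\rho^{-1}$ we have $HFH=\alpha\beta(\rho^{\ast})^{-1}=F^{-1}$.

Now let $z$ be anchored. By Lemma~\ref{lem:S}, the tape $c$ is determined by $z$. Call the cell occupied by the head of $c$ the \emph{home} of $z$. Call the pair consisting of the control of $z$ and the register at its home the \emph{core} of $z$. The map $F$ preserves the home, induces a permutation $f$ of the set of cores, and applies $\rho$ to every register away from the home.

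By Lemmas~\ref{lem:run} and~\ref{lem:orbits}, the orbit of $(c,-)$ is a cycle, of length $P$ say, which meets $U_e$ just once. For $v\in\Omega$ and $t\in\Z$ write
\[
\langle c,v,t\rangle=((c,-),v)f^{t}.
\]
Every core has this form. Set $\theta=\tau\rho^{P}$, so that $\langle c,v,P\rangle=\langle c,v\theta,0\rangle$. The only coincidences between these symbols are
\begin{equation}\label{eqn:coincide}
\langle c,v,t\rangle=\langle c,v\theta^{m},t-mP\rangle\qquad(m\in\Z).
\end{equation}
Every permutation of a finite set is inverted by an involution. So we may choose an involution $\iota\in\sym{\Omega}$, depending only on $P$, with $\iota\theta\iota=\theta^{-1}$. Let $H$ apply $\rho_2$ to every register away from the home, and act on cores by
\[
\langle c,v,t\rangle\longmapsto\langle c,v\iota,-t\rangle .
\]
This respects \eqref{eqn:coincide}, because
\[
\langle c,v\theta^m\iota,-t+mP\rangle=\langle c,v\theta^m\iota\theta^m,-t\rangle=\langle c,v\iota,-t\rangle .
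\]
It is an involution on cores, and $HfH$ sends $\langle c,v,t\rangle$ to $\langle c,v,t-1\rangle$. Thus $H^2=\id$ and $HFH=F^{-1}$ on anchored zones also.

It remains to check that $H$ is local. Condition (i) of Definition~\ref{def:local} is clear, as is the fact that $H$ commutes with translations. Let $T$ be as in Lemma~\ref{lem:run}, and let $\kappa$ bound the lengths of the rules and of $\$[\rd]e\blank$. We can tell whether a zone is anchored by applying $S^{-1}$ at most $T$ times. If it is, we can find $P$, and the whole orbit of its core, by applying $S$ at most $T$ times to the resulting initial tape. All of this reads and alters only cells within distance $(2T+1)\kappa$ of the head. At cells further than this from the head, and in zones with no head, $H$ simply applies $\rho_2$ to the register. So condition (ii) holds.
\end{proof}

\subsection{Infinite computations}

The next result holds whether or not the tag system halts on $e$.

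\begin{proposition}\label{prop:P}
Let $x$ be a string such that $(xF^{t})_{t\in\N}$ and $(xF^{-2t})_{t\in\N}$ converge. Then $(xF^{-t})_{t\in\N}$ converges.
\end{proposition}
\begin{proof}
As $F$ preserves cuts, we may assume that $x$ is a zone. By continuity $(xF^{-2t-1})_{t\in\N}$ also converges. Thus the letter of $xF^t$ at any given cell is eventually constant as $t\to+\infty$, and eventually has period dividing $2$ as $t\to-\infty$.

First suppose that the control of $x$ is periodic under $\beta\alpha$, with period $m$; this includes the case where $x$ has no head. Then $F^m$ acts on each register by a permutation of $\Omega$, and so $xF^{720m}=x$. A periodic sequence which converges is constant. Hence $xF=x$ and we are done.

We may now assume that the controls of the zones $xF^t$, $t\in\Z$, are all distinct. Suppose that the head occupies some cell $i$ at arbitrarily large negative times. Then it occupies $i$ at every second time before some moment. As the head moves a bounded distance in each step, it stays in a bounded interval before that moment. Only finitely many controls can then occur before that moment, a contradiction. So the head eventually leaves every bounded interval as $t\to-\infty$, and the controls converge.

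Next we show that none of the controls lies in $U_e$. Suppose that the control at time $t_0$ does. By Lemma~\ref{lem:orbits} this happens at no other time. Consider the register in the cell of the head at time $t_0$. From time $t_0+1$ on it evolves by $\rho$, and it is eventually constant. Since $1$ is the only fixed point of $\rho$, the register equals $1$ at time $t_0+1$. At time $t_0$ it therefore equals $1\rho^{-1}\tau^{-1}=4$. Before time $t_0$ it again evolves by $\rho$, and so it has least period $3$ as $t\to-\infty$. This is a contradiction.

It follows that every register evolves by $\rho$ at all times. Each is eventually constant, so each equals $1$ at all times. Therefore $(xF^{-t})_{t\in\N}$ converges.
\end{proof}

\begin{proposition}\label{prop:witness}
Suppose that the tag system does not halt on $e$. Let $x$ be the zone with all registers equal to $1$ and with control either
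\[
\$\,[\rd,-]\,e\,\blank\blank\blank\ldots\qquad\text{or}\qquad\ldots\$\,\$\,\$\,[\rd,-]\,e\,\blank\blank\blank\ldots.
\]
Then $(xF^{-t})_{t\in\N}$ and $(xF^{2t})_{t\in\N}$ converge, but $(xF^{t})_{t\in\N}$ does not.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:run} and~\ref{lem:orbits}, the head tends to $+\infty$ in both directions of time. So the controls converge in both directions. The control lies in $U_e$ only at time $0$. Hence all registers equal $1$ at all times, with one exception: the register in the cell occupied by the head at time $0$ takes the values $3,2,3,2,\ldots$ at times $1,2,3,4,\ldots$.
\end{proof}

\begin{Remark}
Two periods would not suffice for this argument. A permutation of a finite set which carries a point out of a subset must carry another point into it. With only two kinds of register value, the perturbation would therefore create connecting orbits in both directions.
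\end{Remark}

\section{Marker automorphisms and embeddings}\label{sec:markers}

\subsection{Shifts of finite type}\label{subsec:sft}

Let $X$ be the edge shift of a finite strongly connected graph which is not a cycle. Choose a vertex $v$ with at least two outgoing edges. Choose two distinct \emph{first-return loops} $p$ and $q$ at $v$, that is, paths from $v$ to $v$ which do not meet $v$ in between. For the full shift $\xnz$ we take $p=1$ and $q=0$. Identify $\Sigma$ with $\{0,1,\ldots,k-1\}$, and for $i\in\Sigma$ define the \emph{block}
\[
B_i=p\,p\,q^{i+1}\,p\,q^{k-i}.
\]
The blocks are distinct loops at $v$, all of the same length.

\begin{lemma}\label{lem:overlap}
No non-empty proper prefix of a block is a suffix of a block.
\end{lemma}
\begin{proof}
Suppose $u$ is a non-empty proper prefix of $B_i$ and a suffix of $B_j$. Then $u$ is a loop at $v$. Such a loop factors uniquely into first-return loops. The factorisation of $u$ is therefore an initial segment of that of $B_i$ and a final segment of that of $B_j$. It ends with $q$, so it has at least three factors and begins with $pp$. But $pp$ occurs in the factorisation of $B_j$ only at the start. Hence $u=B_j$, which is too long.
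\end{proof}

Thus distinct occurrences of blocks in a point $x\in X$ are disjoint. If we replace some of them by other blocks, we obtain a point of $X$ in which blocks occur at exactly the same positions. Each maximal run of consecutive blocks in $x$ spells a string. For $f\in\mathcal L$, let $xf_X$ be the point obtained by applying $f$ to each of these strings, leaving the rest of $x$ unchanged. By Definition~\ref{def:local}, the map $f_X$ is given by a local rule, and $f\mapsto f_X$ is a homomorphism from $\mathcal L$ to $\aut{X,\sigma}$.

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
We take the image of the group $\mathcal T$ of Proposition~\ref{prop:fg}. Given $M$, compute the word $e$ of Theorem~\ref{thm:tag} and set $F=(F_e)_X$. Parts (a) and (b) follow from Lemma~\ref{lem:three} and Proposition~\ref{prop:halting}.

Along an orbit of $F$, the positions of the blocks and the letters outside the blocks do not change. A sequence of points in the orbit therefore converges if and only if the strings spelled by each run converge. By Proposition~\ref{prop:P}, $F$ has property~(P). If $M$ does not halt, then the point which spells the bi-infinite zone of Proposition~\ref{prop:witness} shows that $F^{-1}$ does not have property~(P). This proves (c).
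\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
An automaton $F$ is time-symmetric if and only if there is an automaton $H$ with $H^2=(HF)^2=\id$. These identities can be checked on the local rules. So the set of time-symmetric automata is $\Sigma^0_1$.

Given $M$, let $F$ be as in Theorem~\ref{thm:intro1} for $X=\xnz$, and let it act on $X_n^{\Z^d}$ along every line parallel to the first axis. If $M$ halts, the resulting automaton is time-symmetric. It always has property~(P), as this can be checked one line at a time. If $M$ does not halt, its inverse fails to have property~(P), as we see by placing the point used above on every line. This is a many-one reduction of the halting problem to time-symmetry.

A computable bound on the radius of $H$ would allow us to decide time-symmetry by a finite search.
\end{proof}

\subsection{On \texorpdfstring{$\aut{\Gnr}$}{Aut(Gn,r)}}

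From now on $X=\xnz$, and the blocks are $B_i=11\,0^{i+1}\,1\,0^{k-i}$. For $f\in\mathcal L$, acting on the maximal runs of blocks defines a homeomorphism $f_+$ of $\xnn$ in the same way as before. We also regard $f_+$ as a homeomorphism of $\CCnr$ which leaves the root unchanged. There is a $D \in \N$ such that, at all coordinates $i\ge D$, the map $f_+$ is given by the same local rule of radius $D$ as $f_X$.

The following lemma is an instance of the lifting of marker automorphisms in \cite{Olukoya}. We include a direct proof.

\begin{lemma}\label{lem:normalises}
For each $f\in\mathcal L$, the map $f_+$ normalises $\Gnr$. Thus $f\mapsto f_+$ is a homomorphism from $\mathcal L$ to $\aut{\Gnr}$.
\end{lemma}
\begin{proof}
Let $g\in\Gnr$, and for $x\in\CCnr$ set $y=xf_+^{-1}$. As $x$ ranges over a small enough open set, there are fixed $i_0\in \N$ and $j\ge -i_0$ with $(yg)_{i+j}=y_i$ for all $i\ge i_0$. Applying the local rule of $f_+$ to $yg$ and to $y$, we obtain $(xf_+^{-1}gf_+)_{i+j}=x_i$ for all $i\ge i_0+D$. The root and the finitely many remaining coordinates of $xf_+^{-1}gf_+$ are locally constant functions of $x$. Hence $f_+^{-1}gf_+$ is locally a prefix replacement, and lies in $\Gnr$. The same holds for $f^{-1}$, and Theorem~\ref{thm:rubin} completes the proof.
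\end{proof}

As in Subsection~\ref{subsec:sft}, Propositions~\ref{prop:P} and~\ref{prop:witness} have the following consequence. This time we use the one-sided zone of Proposition~\ref{prop:witness}.

\begin{lemma}\label{lem:onesided}
On $\xnn$, and on $\CCnr$, the map $(F_e)_+$ has property~(P). If the tag system does not halt on $e$, then $(F_e)_+^{-1}$ does not have property~(P) on either space. \qed
\end{lemma}

\subsection{On \texorpdfstring{$\out{\Gnr}$}{Out(Gn,r)}}

Fix $e\in\Gamma^{\ast}$, and write $F=(F_e)_X$ for the two-sided map and $f=(F_e)_+$ for the one-sided map. We first show that $F$ can translate only countably many points.

\begin{lemma}\label{lem:gliders}
If $y\in\xnz$ satisfies $yF=y\sigma^j$ for some $j\ne0$, then $y_0y_1y_2\ldots$ is eventually periodic.
\end{lemma}
\begin{proof}
If $y$ contains no block then $yF=y$, and $y$ is periodic. Otherwise, note that the zones of $y$ and of $yF$ occupy the same positions. So this set of positions is invariant under translation by $j$.

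If some zone has an endpoint, it follows that all zones have bounded length. There are only finitely many such zones up to translation. Hence $yF^m=y$ for some $m\ge1$, and $y$ is periodic.

In the remaining case $y$ spells a single bi-infinite zone, which has at most one head. Since $\rho^6$ is the identity, $yF^6=y\sigma^{6j}$ agrees with $y$ outside a bounded interval.
\end{proof}

For a prime word $\gamma\in X_n^{\ast}$, let $A_\gamma$ be the clopen set of sequences in $\xnn$ which do not begin with $\gamma$. For $z\in A_\gamma$ write $\hat z$ for the bi-infinite sequence $\ldots\gamma\gamma\gamma z$, with $z$ starting at coordinate $0$. Distinct elements of $A_\gamma$ give sequences in distinct orbits of the shift. Indeed, as $\gamma$ is prime, a shift carrying $\hat z$ to $\hat{z}'$ must be through a multiple of $|\gamma|$. Then one of $z,z'$ is obtained from the other by prefixing a power of $\gamma$, and this power must be empty.

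Every block begins with $1$. So the set $A_0$ is invariant under $f$, and $(0^mz)f=0^m(zf)$ for all $m\in\N$ and $z\in A_0$.

\begin{lemma}\label{lem:annulus}
Suppose that the images of $f$ and $f^{-1}$ are conjugate in $\out{\Gnr}$. Then there are a prime word $\gamma$ and a homeomorphism $\phi$ of $A_\gamma$ such that:
\begin{enumerate}[label=\alph*.]
\item $\phi$ is topologically conjugate to the restriction of $f$ to $A_0$;
\item for every $z\in A_\gamma$, the sequence $\widehat{z\phi}$ is a shift of $\hat zF^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:rubin}, there are a homeomorphism $h$ normalising $\Gnr$ and an element $g\in\Gnr$ with $h^{-1}fh=f^{-1}g$.

We recall the germs of $\Gnr$ at a fixed point. If a prefix replacement $uy\mapsto u'y$ with $u\ne u'$ fixes a point, then that point is eventually periodic. At a point $w\gamma\gamma\gamma\ldots$, where $\gamma$ is prime, the germs of the elements of $\Gnr$ fixing the point form an infinite cyclic group. This group is generated by the germ of $wy\mapsto w\gamma y$, which is the attracting one of its two generators.

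Let $\xi=\dot0\,000\ldots$, a fixed point of $f$. Conjugation by $h$ carries the group of germs at $\xi$ onto the group of germs at $\xi h$. So $\xi h=w\gamma\gamma\gamma\ldots$ for some $w$ and some prime word $\gamma$. Moreover, near these points, $h$ conjugates the map $\dot0y\mapsto\dot0\,0y$ to the map $wy\mapsto w\gamma y$.

The points near $\xi$, other than $\xi$, are uniquely of the form $\dot0\,0^mz$ with $m$ large and $z\in A_0$. The points near $\xi h$, other than $\xi h$, are uniquely of the form $w\gamma^mz$ with $m$ large and $z\in A_\gamma$. By the previous paragraph there are continuous maps $\eta\colon A_0\to A_\gamma$ and $\delta\colon A_0\to\Z$ such that
\[
(\dot0\,0^mz)h=w\gamma^{m+z\delta}(z\eta)\qquad\text{for all $z\in A_0$ and all large $m$.}
\]
The same construction applied to $h^{-1}$ gives an inverse for $\eta$. Set $\phi=\eta^{-1}f\eta$, so that (a) holds.

Now fix $z\in A_\gamma$ and set $x_m=w\gamma^mz$. From $f^{-1}g=h^{-1}fh$ we obtain a $j\in\Z$ such that
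\begin{equation}\label{eqn:annulus}
x_mf^{-1}g=w\gamma^{m+j}(z\phi)\qquad\text{for all large $m$.}
\end{equation}
The points $x_mf^{-1}$ converge, so for large $m$ the element $g$ acts on all of them by one prefix replacement. Also $f^{-1}$ and $F^{-1}$ have the same local rule beyond a fixed coordinate. Deleting prefixes of fixed lengths in \eqref{eqn:annulus} therefore gives integers $a$ and $b$, independent of $m$, with the following property. For all large $m$, the part of $\hat zF^{-1}$ starting at coordinate $a-m|\gamma|$ equals the part of $\widehat{z\phi}$ starting at coordinate $b-m|\gamma|$. Letting $m\to\infty$ proves (b).
\end{proof}

\begin{proposition}\label{prop:out}
If the tag system does not halt on $e$, then the images of $f$ and $f^{-1}$ are not conjugate in $\out{\Gnr}$.
\end{proposition}
\begin{proof}
Suppose that they are, and let $\gamma$ and $\phi$ be as in Lemma~\ref{lem:annulus}. By Lemma~\ref{lem:onesided}, $\phi$ has property~(P). We shall find a closed invariant set on which $\phi$ is a copy of $f^{-1}$.

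Every sequence in $A_0$ which avoids the word $11$ is fixed by $f$. So $\phi$ has uncountably many fixed points, and one of them, $z$ say, is not eventually periodic. By Lemmas~\ref{lem:annulus} and~\ref{lem:gliders}, $\hat zF=\hat z$. Since $\beta\alpha$ fixes no control with a head, no block in $\hat z$ encodes a head. Each block in $\hat{z}$ then has its register fixed by $\rho$, and so equal to $1$. In particular this is true of every block in the left-infinite sequence $\ldots\gamma\gamma\gamma$.

Let $N$ exceed both $|\gamma|$ and the length of a block, and set $s=1^N0^N$. For $y\in\xnn$, consider the sequence $\ldots\gamma\gamma\gamma\,s\,y$. No block in it meets $s$:
\begin{itemize}
\item a block starting before $s$ and meeting $s$ would end in $1$;
\item a block starting in $1^N$ would have the form $1100\ldots0$, with no third $1$;
\item no block starts with $0$.
\end{itemize}
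It follows that
\[
(\ldots\gamma\gamma\gamma\,s\,y)F^{-1}=\ldots\gamma\gamma\gamma\,s\,(yf^{-1}).
\]

Set $s'=0^N$ if $\gamma=1$, and $s'=s$ otherwise. Since $\gamma$ is prime and $|\gamma|<N$, we have $s'y\in A_\gamma$ for every $y\in\xnn$. Moreover $\widehat{s'y}$ is a shift of $\ldots\gamma\gamma\gamma\,s\,y$. By part (b) of Lemma~\ref{lem:annulus}, and as distinct elements of $A_\gamma$ give distinct orbits of the shift,
\[
(s'y)\phi=s'(yf^{-1})\qquad\text{for all }y\in\xnn .
\]
Thus the restriction of $\phi$ to the closed invariant set $s'\xnn$ is topologically conjugate to $f^{-1}$. By Lemma~\ref{lem:onesided} this restriction does not have property~(P), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
We take the image in $\mathcal A$ of the group $\mathcal T$, under the homomorphism given by Lemma~\ref{lem:normalises}. To $M$ we assign the word for $F_e$ given by Theorem~\ref{thm:tag} and Proposition~\ref{prop:fg}. If $M$ halts, its image is a product of two involutions by Proposition~\ref{prop:halting}. If $M$ does not halt, its image in $\out{\Gnr}$ is not conjugate to its inverse, by Proposition~\ref{prop:out}. The same is then true of its image in $\aut{\Gnr}$.
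\end{proof}

\begin{Remark}
By Lemma~\ref{lem:onesided}, when $M$ does not halt the map $(F_e)_+$ is not conjugate to its inverse by any homeomorphism of $\CCnr$. So Theorem~\ref{thm:intro2} holds for every group $\mathcal{A}$ of homeomorphisms of $\CCnr$ containing $\aut{\Gnr}$. By \cite{BCMNO}, the group of all homeomorphisms of $\CCnr$ defined by finite transducers is one such group.
\end{Remark}

\end{document}
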